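# A proof of chaos in the analogue memristor based Chua's circuit with leaky integrators

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper proves that the op-amp analogue of the smooth memristor based Chua's circuit is chaotic. The model includes integrator leakage and offsets, which destroy the first integral of the ideal circuit. The leakage need not be small, provided that it satisfies one explicit inequality. For every $r>0$, all sufficiently large $\beta$ and all $\alpha\ge r\beta$, the circuit has a compact invariant set with explicit amplitude bounds and topological entropy at least $k\sqrt\beta$. The same proof covers the ideal circuit and Chua's equation with a cubic nonlinearity. Shilnikov homoclinic orbits are also obtained at finite $\beta$, including $\beta=100/7$, by tuning $\alpha$ and two bias inputs. No computer assistance is used.

## 1. Introduction

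The memristor was introduced by Chua in 1971 [1] and identified in a nanoscale device in 2008 [2]. In its flux controlled form it is a conductance $W(\phi)$ that depends on the time integral $\phi$ of its voltage. A memristor in parallel with a negative conductance can replace Chua's diode [3]. Jothimurugan, Rocha and Thamilmaran [4] built an inductorless analogue of this oscillator from integrators and multipliers. Their evidence for chaos consists of measurements, simulations and the 0–1 test.

Such hardware does not solve the ideal equations. The ideal circuit has a first integral, and its motion is confined to three-dimensional level sets [5,6]. Each integrator in [4] carries a feedback resistor, and the resulting leak makes the state drift across these sets. Drift of this kind can turn chaos into a transient [7]. Chaos in leaky memristor circuits has been reported from simulation and experiment [8], but to my knowledge it has not been proved for this circuit.

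The rigorous work concerns ideal models. The double scroll theorem [9] treats a piecewise linear diode. For the cubic nonlinearity, bifurcations were studied numerically in [10], and positive entropy and trapping regions were established by interval arithmetic at particular parameter values [11,12]. A different memristive circuit has a computer-assisted horseshoe [13]. Canards, which are orbits that follow a repelling slow branch, are known to exist in Chua's circuit and its memristive versions [14]. They have been used to construct horseshoes in other systems [15–17].

In this paper, chaos is proved for the four-dimensional leaky circuit on an unbounded region of the $(\alpha,\beta)$ plane. The proof combines Ważewski's exit principle [18] with the method of stretching along paths [19]. It has two new ingredients. The first is an operating point at which the tank oscillation just reaches both folds of the nonlinearity, so that all the averages have closed forms. The second is that alternating excursions to the two sides make the leak contract the drift which it causes.

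Section 2 gives the circuit equations. Section 3 scales them and describes the motion along the branches and through the folds. The main theorem is proved in Section 4. Section 5 applies Shilnikov's criterion at finite $\beta$, and Section 6 concludes.

## 2. The memristor based Chua's circuit and its analogue

With $W(\phi)=a+3b\phi^2$, $b>0$, and negative conductance $-\zeta$, the normalized equations are

$$
\dot x_1=\alpha\big(x_2-x_1+\zeta x_1-W(x_4)x_1\big),\quad \dot x_2=x_1-x_2+x_3,\quad \dot x_3=-\beta x_2,\quad \dot x_4=x_1. \tag{1}
$$

The sign of $x_3$ is the one required by Kirchhoff's laws; it is printed reversed in [4]. Assume $c=\zeta-1-a>0$, and measure all four variables in units of $\sqrt{c/3b}$. Define

$$
F(\phi)=c(\phi^2-1),\qquad f(\phi)=c(\phi^3/3-\phi),\qquad Y=2c/3. \tag{2}
$$

Then $f'=F$, and $f$ has folds at $\phi=\pm1$ with $f(\pm1)=\mp Y$. If the integrators have leak rates $\varepsilon_j\ge0$ and constant offsets $e_j$, the analogue circuit obeys

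$$
\begin{aligned}
\dot x_1&=\alpha\big(x_2-F(x_4)x_1\big)-\varepsilon_1x_1+e_1,\\
\dot x_2&=x_1-x_2+x_3-\varepsilon_2x_2+e_2,\\
\dot x_3&=-\beta x_2-\varepsilon_3x_3+e_3,\\
\dot x_4&=x_1-\varepsilon_4x_4+e_4 .
\end{aligned}\tag{3}
$$

In [4], $c=1/7$, $\alpha=9.8$ and $\beta=100/7$. The feedback resistors are $2\,\mathrm{M\Omega}$, the base resistance is $10\,\mathrm{k\Omega}$, and the equations are slowed by a factor 15. Hence every $\varepsilon_j$ equals $0.075$.

In the ideal case $\varepsilon_j=e_j=0$, the function $H=x_1/\alpha+x_3/\beta+f(x_4)$ is conserved [5,6]. With $\phi=x_4$, $y=x_1/\alpha+f(\phi)$ and $z=x_2-\phi+y$, each level set carries the cubic Chua's equation

$$
\dot\phi=\alpha(y-f(\phi)),\qquad \dot y=\phi-y+z,\qquad \dot z=-\beta(y-H). \tag{4}
$$

## 3. The analogue circuit at large $\beta$

Throughout Sections 3 and 4, fix $r>0$, let $\alpha\ge r\beta$, and assume

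$$
\gamma c<\frac{9\sqrt3}{8\pi}\approx0.620,\qquad\text{where }\gamma=1+\varepsilon_2+\varepsilon_3. \tag{5}
$$

The design of [4] has $\gamma c\approx0.164$. The following constants will be used:

$$
\mu=\frac{3\sqrt3}{8\pi},\quad a_0=2\mu+\frac{\gamma c}{3},\quad a_1=\mu-\frac{\gamma c}{3},\quad h=\frac{6\sqrt3}{\pi}c\,\varepsilon_4,\quad w=\frac{a_1}{2}. \tag{6}
$$

By (5), $0<a_1<a_0$. Also $a_0+a_1=3\mu$.

### 3.1 Scaling the circuit variables

Put $\delta=\beta^{-1/2}$, $\kappa=\alpha\delta\ge r/\delta$ and $\tau=t/\delta$. Let $\eta=-x_3/\beta$ and $Z=\delta(x_2-\phi)$, so that $y=H+\eta$. With a prime denoting $d/d\tau$, Eq. (3) becomes exactly

$$
\begin{aligned}
\phi'&=\kappa(y-f(\phi))+\delta(e_4-\varepsilon_4\phi),\\
\eta'&=Z+\delta(\phi-\varepsilon_3\eta)-\delta^3e_3,\\
Z'&=-\eta-\delta(1+\varepsilon_2)Z+\delta^2\big[(\varepsilon_4-1-\varepsilon_2)\phi+e_2-e_4\big],\\
H'&=\delta\big[\varepsilon_3\eta-\varepsilon_4\phi F(\phi)-\varepsilon_1(y-f(\phi))+e_1/\alpha+e_3/\beta+e_4F(\phi)\big].
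\end{aligned}
$$

We work near $H=0$ and tank amplitude $Y$. Write

$$
\eta=(Y+\delta Q)\cos\theta,\qquad Z=-(Y+\delta Q)\sin\theta,\qquad H=\delta P,
$$

and let $G(\theta,\phi)=Y\cos\theta-f(\phi)$.

A constant $M$ will be fixed in Section 4. All estimates refer to solutions with $|\phi|\le3$ and $|P|,|Q|\le M$, on phase intervals of length at most $M$. The symbol $o(1)$ means a quantity that tends to zero as $\delta+\max|e_j|\to0$, uniformly over these solutions and over $\alpha\ge r\beta$. We always take $\delta+\max|e_j|$ small enough, depending on $M$. The equations become

$$
\phi'=\kappa\big[G+\delta(P+Q\cos\theta)\big]+O(\delta),\qquad \theta'=1+O(\delta), \tag{7}
$$

$$
\begin{aligned}
dP/d\theta&=-\varepsilon_4\phi F(\phi)+\varepsilon_3Y\cos\theta-\varepsilon_1G+o(1),\\
dQ/d\theta&=\phi\cos\theta-Y\big[\varepsilon_3\cos^2\theta+(1+\varepsilon_2)\sin^2\theta\big]+o(1).
\end{aligned}\tag{8}
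$$

Thus $\theta$ can serve as time. Since $f(3)=6c>Y$, a solution cannot leave $|\phi|\le3$. The right sides of (8) are bounded by a constant $C_0$ independent of $M$.

Call the odd multiples of $\pi$ *right passages*, and the even multiples *left passages*. Put

$$
U=Q-P,\qquad V=Q+P.
$$

At a right passage $y=-Y-\delta U$, and at a left passage $y=Y+\delta V$. The *depth* of a passage is $U$ in the first case and $V$ in the second. It measures how far $y$ overshoots the fold.

The symmetry $(x,e)\mapsto(-x,-e)$ of (3) acts by $(\phi,\theta,P,Q)\mapsto(-\phi,\theta+\pi,-P,Q)$. It exchanges right with left and $U$ with $V$, so every statement below has a mirror image.

### 3.2 Motion along the branches

Because $f(2\cos\vartheta)=Y\cos3\vartheta$, the zeros $\Phi_-\le\Phi_0\le\Phi_+$ of $G(\theta,\cdot)$ are the even, $2\pi$-periodic functions

$$
\Phi_+(\theta)=2\cos(\theta/3)\ \ (|\theta|\le\pi),\qquad \Phi_-(\theta)=-\Phi_+(\theta+\pi),\qquad \Phi_0=-\Phi_+-\Phi_- .
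$$

Direct integration gives their means over a period:

$$
\langle\Phi_\pm\rangle=\pm\frac{3\sqrt3}{\pi},\quad \langle\Phi_0\rangle=0,\quad \langle\Phi_\pm\cos\theta\rangle=\mu,\quad \langle\Phi_0\cos\theta\rangle=-2\mu. \tag{9}
$$

Next we separate the branches by two barriers. With $\psi=\theta-\pi$ and $\xi=\phi-1$,

$$
G=Y(1-\cos\psi)-c\xi^2(1+\xi/3)=c(\psi^2/3-\xi^2)+O(|\psi|^3+|\xi|^3). \tag{10}
$$

Let $\sigma=1/\sqrt3$ and $\sigma_\pm=\sigma\pm\min(\sigma/2,\,rw/4)$. Choose a smooth cut-off $0\le\chi\le1$ that equals 1 near zero and has small support inside $(-\pi/2,\pi/2)$. Define $2\pi$-periodic functions by

$$
B_+(\theta)=1-\sigma_-\psi\chi(\psi)\ \ (|\psi|\le\pi),\qquad B_-(\theta)=-B_+(\theta+\pi).
$$

By (10), if the support is small enough there is $k_0>0$ with

$$
G(\theta,B_+(\theta))\ge k_0\psi^2\qquad(|\psi|\le\pi). \tag{11}
$$

Hence $\Phi_-<B_-<\Phi_0<B_+<\Phi_+$ except at passages. Let $\mathcal L$, $\mathcal M$ and $\mathcal R$ be the regions $\phi<B_-$, $B_-\le\phi\le B_+$ and $\phi>B_+$.

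**Lemma 1.** *Every solution satisfies $\int G^2d\theta=O(\delta)$. Suppose that on a phase interval $J$, apart from a subset of measure $o(1)$, the solution lies in $\mathcal M$ or lies in $\mathcal L$. Then its increment over $J$ is, respectively,*

$$
(\Delta P,\Delta Q)=|J|\,(0,-a_0)+R\qquad\text{or}\qquad(\Delta P,\Delta Q)=|J|\,(h,a_1)+R .
$$

*The components of $R$ are bounded by a constant $C_1$ independent of $M$. They are $o(1)$ if both ends of $J$ are multiples of $\pi$.*

*Proof.* The function $\Gamma=Y\phi\cos\theta-\int_0^\phi f$ is bounded. By (7),

$$
\Gamma'=G\phi'+O(1)\ge\tfrac12\kappa G^2-O(\kappa\delta^2)-O(1).
$$

Integrating gives $\int G^2d\theta=O(1/\kappa+\delta^2)=O(\delta)$.

Away from passages, the only zero of $G$ in $\mathcal M$ is $\Phi_0$, and the only zero in the closure of $\mathcal L$ is $\Phi_-$. By compactness, $\phi$ approaches that branch in measure, uniformly over the solutions considered. We may therefore replace $\phi$ by the branch when integrating (8), with error $o(1)$.

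The integrands are now even and $2\pi$-periodic. So each interval $[j\pi,(j+1)\pi]$ contributes $\pi$ times the mean, and the two incomplete intervals contribute a bounded amount. The means follow from (9) and the identity $\phi F=3f+2c\phi$. ∎

### 3.3 Passage through the folds

Let $d=\sigma/(\kappa\delta)=\beta/(\sqrt3\,\alpha)$, so that $0<d\le\sigma/r$. Call a passage *safe* if its depth is at most $d-w$.

**Lemma 2.**

*(i) Whenever $\phi=B_+$, the difference $\phi-B_+$ has positive derivative, except possibly within $\delta^{1/4}$ of a right passage that is not safe.*

*(ii) If a right passage $\theta_0$ has depth at least $d+w$, and the solution is defined for $|\theta-\theta_0|\le\pi/2$, then $\phi(\theta_0+\pi/2)<-1$.*

*Proof.* Take $\theta_0=\pi$.

(i) For $\delta^{1/4}\le|\psi|\le\pi$, Eqs. (7) and (11) give

$$
(\phi-B_+)'\ge\kappa\big(k_0\delta^{1/2}-O(\delta)\big)-O(1)>0,
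$$

because $\kappa\ge r/\delta$. For $|\psi|\le\delta^{1/4}$ we have $P+Q\cos\theta=-U(\pi)+o(1)$ and $dB_+/d\theta=-\sigma_-$. If the passage is safe, then

$$
(\phi-B_+)'\ge\kappa\delta\,(w-d-o(1))+\sigma_--o(1)\ge \tfrac12rw-(\sigma-\sigma_-)-o(1)>0 .
$$

(ii) By (10), there are $\psi_1,k_1>0$ such that $G\le-k_1\psi^2$ on the segment $\phi=1-\sigma_+\psi$, $|\psi|\le\psi_1$. Taking $\psi_1$ small, the segment lies above $\Phi_+$ for $\psi<0$, and between $\Phi_-$ and $\Phi_0$ for $\psi>0$.

The two estimates in (i), with signs reversed, show that this segment can only be crossed downwards. Near $\psi=0$ the derivative of $\phi-1+\sigma_+\psi$ is at most $-rw/2+(\sigma_+-\sigma)+o(1)<0$.

By Lemma 1, $\phi$ is within $o(1)$ of a zero of $G$ at some $\psi\in[-\psi_1,-\psi_1/2]$. There it is below the segment, so it stays below until $\psi=\psi_1$. It is again within $o(1)$ of a zero at some $\psi\in[\psi_1/2,\psi_1]$, and that zero must be $\Phi_-$. The solution is then in $\mathcal L$. By the mirror image of (i), it is still there at $\theta=3\pi/2$, where $B_-=-1$. ∎

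Thus, away from unsafe passages, both barriers are crossed transversally and only out of $\mathcal M$.

## 4. Results

### 4.1 Chaos in the leaky and ideal circuits

**Theorem 1.** *Let $r>0$, $c>0$ and $\varepsilon_j\ge0$ satisfy (5). There are constants $\beta_0,e_0,k>0$ such that the following holds for all $\beta\ge\beta_0$ and all $\alpha\ge r\beta$.*

*(i) If $\varepsilon_4>0$ and all $|e_j|\le e_0$, the circuit (3) has a compact invariant set $\Lambda$ on which its topological entropy satisfies*

$$
h_{\rm top}\ge k\sqrt\beta .
$$

*(ii) If all $\varepsilon_j$ and $e_j$ vanish, every level set with $|H|\le a_1/(2\sqrt\beta)$ contains such a set $\Lambda$. In particular, this holds for the cubic Chua's equation (4) with $H=0$.*

*In both cases $|x_1|\le7c\alpha$, $|x_2|\le c\sqrt\beta$, $|x_3|\le c\beta$ and $|x_4|\le3$ on $\Lambda$.*

The orbits to be constructed pass through the right fold into $\mathcal M$ and stay there for many tank periods. They then jump to $\mathcal L$, reach the left fold, and repeat the excursion in mirror image. Each excursion lasts $N-\frac12$ or $N+\frac12$ periods, for a fixed integer $N$. Every bi-infinite sequence of these two choices occurs.

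### 4.2 A single excursion

Put

$$
S=h+3\mu,\qquad \lambda=\frac{h-3\mu}{h+3\mu},\qquad C=4C_1+w+2\pi(h+a_1).
$$

In case (i) we have $h>0$, so $|\lambda|<1$, and we set $L=(2C+w)/(1-|\lambda|)$. In case (ii) we set $L=w$. In both cases let $L'=(2L+C+2w)/S$. None of these constants depends on $M$.

For an integer $N$ define

$$
\Theta=(2N-1)\pi,\qquad T_*=\frac{a_1\Theta}{3\mu},\qquad u_*=\frac{ha_0\Theta}{6\mu}.
$$

These satisfy

$$
a_1(\Theta-T_*)=a_0T_*,\qquad h(\Theta-T_*)=2u_*. \tag{12}
$$

Fix $N$ so large that

$$
\pi/2<T_*-L',\qquad T_*+L'<\Theta,\qquad u_*-L\ge-w .
$$

Then fix $M>u_*+L+\sigma/r+w+(C_0+1)(2N+2)\pi$. The solutions considered below stay within the bounds required in Section 3.

A *crossing* at a right passage $\theta_0$ is a continuous family of solutions, indexed by a compact interval and started at phase $\theta_0$ with $|\phi|\le3$, such that:

- **(a)** the depth at $\theta_0$ lies in $[d-w,d+w]$, and $u=-P(\theta_0)$ satisfies $|u-u_*|\le L$;
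- **(b)** $\phi(\theta_0+\pi/2)$ lies in $[-1,1]$, and equals $-1$ at one end of the family and $1$ at the other.

A crossing at a left passage is the mirror image, with $u=P(\theta_0)$.

**Lemma 3.** *Let $n\in\{N,N+1\}$. Every crossing at $\theta_0$ contains a subfamily that is a crossing at $\theta_0+(2n-1)\pi$. If $n=N+1$, every member of this subfamily has depth at most $d-2w$ at $\theta_0+(2N-1)\pi$.*

*Proof.* By symmetry take $\theta_0=\pi$. Index the family by $s\in[0,1]$, with $\phi(3\pi/2)=-1$ at $s=0$. Write $V_j=V(2\pi j)$.

*Step 1: every exit phase in a long range occurs.* By (b) and Lemma 2(i), every member lies in $\mathcal M$ on $(\pi+\delta^{1/4},3\pi/2]$. Let $\theta_e\ge3\pi/2$ be the phase of its first contact with a barrier. For passages with $j\ge1$ up to $\min(\theta_e,2\pi N)+\delta^{1/4}$, Lemma 1 gives

$$
U((2j+1)\pi)=U(\pi)-2\pi ja_0+o(1),\qquad V_j=U(\pi)-2u-(2j-1)\pi a_0+o(1).
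$$

We have $U(\pi)\le d+w$, $u\ge-w$ and $4w<\pi a_0$. Hence all these depths are strictly less than $d-w$, and a first contact before $2\pi N$ is transversal.

It follows that the sets of $s$ for which the first contact occurs before $2\pi N$, on $B_-$ and on $B_+$ respectively, are disjoint and relatively open. They contain $0$ and $1$ respectively, and $\theta_e$ is continuous on each.

Let $[0,s_1)$ be the component of the first set that contains $0$. The point $s_1$ belongs to neither set, so $\theta_e\to2\pi N$ as $s\uparrow s_1$. Thus $T=\theta_e-\pi$ takes every value in $[\pi/2,\Theta)$ on $[0,s_1)$. Choose $[s_a,s_b]\subset[0,s_1)$ on which $|T-T_*|\le L'$, with $T(s_a)=T_*-L'$ and $T(s_b)=T_*+L'$.

*Step 2: the motion in $\mathcal L$.* After $\theta_e$, a member stays in $\mathcal L$ as long as its left passages are safe. During this stage Lemma 1 gives

$$
\begin{aligned}
&|P(\theta)+u-h(\theta-\pi-T)|\le2C_1,\\
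&|V(\theta)-d+2u+a_0T-(h+a_1)(\theta-\pi-T)|\le4C_1+w .
\end{aligned}
$$

Write $u=u_*+\hat u$ and $T=T_*+\hat T$. Suppose that $\theta_e\le2\pi j\le2\pi n$ and that the left passages before $2\pi j$ are safe. Then (12) yields

$$
V_j-d\le-2\hat u-S\hat T+C. \tag{13}
$$

If all left passages before $2\pi n$ are safe, it also yields

$$
|V_n-d+2\hat u+S\hat T|\le C,\qquad |P(2\pi n)-u_*+\hat u+h\hat T|\le C. \tag{14}
$$

Under the same hypothesis, for $\theta_e\le2\pi j<2\pi n$, Lemma 1 and $h+a_1\ge2w$ give

$$
V_n-V_j=2\pi(n-j)(h+a_1)+o(1)>3w. \tag{15}
$$

*Step 3: reaching the left fold.* At $s_b$, Step 1, Eq. (13) and induction on $j$ show that $V_j<d-w$ for $1\le j\le n$. Decrease $s$ from $s_b$ until the first value $s'$ at which either $V_n=d+w$, or $V_j=d-w$ for some $1\le j<n$.

Such a value exists in $[s_a,s_b]$. Otherwise (14) would apply at $s_a$ and give $V_n\ge d+2w$, although $V_n$ never reaches $d+w$.

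On $[s',s_b]$, all left passages before $2\pi n$ are safe and $V_n\le d+w$. Step 1 excludes $V_j=d-w$ when $2\pi j\le\theta_e$, and (15) excludes it when $\theta_e<2\pi j<2\pi n$. Therefore $V_n(s')=d+w$.

Let $s''$ be the first value above $s'$ with $V_n=d-w$. Then $|V_n-d|\le w$ on $[s',s'']$. At $s''$ the passage $2\pi n$ is safe, so $\phi(2\pi n+\pi/2)<-1$. At $s'$, the mirror image of Lemma 2(ii) gives $\phi(2\pi n+\pi/2)>1$. Some subinterval of $[s',s'']$ therefore satisfies (b) at the phase $2\pi n$.

*Step 4: the drift is contracted.* On this subinterval, the first inequality in (14) gives $|\hat T+2\hat u/S|\le(C+w)/S$. Since $\lambda=-1+2h/S$ and $h<S$, the second inequality gives

$$
|P(2\pi n)-u_*-\lambda\hat u|\le2C+w. \tag{16}
$$

In case (i), this implies $|P(2\pi n)-u_*|\le|\lambda|L+2C+w=L$. In case (ii), $u_*=0$ and $P$ is conserved, so $|P(2\pi n)|=|u|\le L$. Thus (a) holds at $2\pi n$.

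Finally, $\theta_e<2\pi N$. If $n=N+1$, Eq. (15) gives $V_N<V_n-3w\le d-2w$. ∎

### 4.3 Proof of Theorem 1

We first need one crossing. At a right passage take $U=d-w$ and $P=-u_*$. In case (ii), take instead the prescribed value $P=H/\delta\in[-w,w]$. Let the initial flux run over $[-3,3]$. By Lemma 2(i), the two extreme solutions stay in $\mathcal L$ and $\mathcal R$ for the next quarter period. Hence a subfamily is a crossing.

Given $(n_i)\in\{N,N+1\}^{\mathbb Z}$, define $\theta_0=\pi$ and $\theta_{i+1}=\theta_i+(2n_i-1)\pi$. Start from a crossing at $\theta_{-2m}$ and apply Lemma 3 repeatedly. The nested compact parameter intervals have a common point. The corresponding solution satisfies (a) at every $\theta_i$ with $i\ge-2m$. It also satisfies the depth bound of Lemma 3 whenever $n_i=N+1$.

This solution stays in the compact set $\mathcal K=\{|\phi|\le3,\ |P|\le M,\ |Q|\le M\}$. All the conditions are closed, so letting $m\to\infty$ along a subsequence gives a complete orbit in $\mathcal K$ that satisfies them for every $i$.

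Let $\Lambda$ be the union of all complete orbits in $\mathcal K$, restricted in case (ii) to the chosen level set. It is compact and invariant. The amplitude bounds follow for small $\delta$ from $x_1=\alpha(y-f(\phi))$, $x_2=Z/\delta+\phi$, $x_3=-\beta\eta$ and $Y<c$.

Let $\Pi$ be the return map to $\Lambda\cap\{\theta\in\pi\mathbb Z\}$. Suppose that two sequences agree for $0\le i<j$ and differ at $i=j$. At the phase $\theta_j+(2N-1)\pi$, one orbit has depth at least $d-w$ and the other has depth at most $d-2w$.

The $2^m$ choices of $n_0,\dots,n_{m-1}$ therefore give orbits that separate by a fixed distance within $m(2N+1)$ iterates of $\Pi$. Hence

$$
h_{\rm top}(\Pi)\ge\frac{\log2}{2N+1}.
$$

By (7), each return takes at most $4\delta$ in the time $t$. Abramov's formula [20] says that the entropy of a suspension equals that of the return map divided by the mean return time. Together with the variational principle, it proves the theorem with $k=\log2/(8N+4)$. ∎

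All the estimates are locally uniform in $(c,\varepsilon_j)$ where (5) holds and $\varepsilon_4>0$. After rescaling $t$ and the $x_j$, small resistor errors only change the parameters of (3). The conclusion of case (i) is therefore stable under such errors.

## 5. Shilnikov orbits at finite $\beta$

Theorem 1 requires large $\beta$. A local argument reaches moderate values if $\alpha$ and two offsets, used as bias inputs, may be tuned.

A *Shilnikov orbit* is a homoclinic orbit to a saddle-focus with eigenvalues $\lambda_u$ and $-\rho\pm i\omega$, where $0<\rho<\lambda_u$, or the time reverse of such an orbit. It implies horseshoes, and hence positive entropy [21].

We use the theorem of Ibáñez and Rodríguez [22], in the completed form of [23, Theorem A]. Consider an equilibrium in $\mathbb R^3$ whose linear part is one nilpotent Jordan block. Near it the flow has the form $\dddot X=g(X,\dot X,\ddot X)$. Suppose that $g_{XX}\ne0$ there. An unfolding can then be written as

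$$
\dddot X=\nu_1+\nu_2\dot X+\nu_3\ddot X+X^2+\cdots, \tag{17}
$$

where the dots stand for the other nonlinear terms. If the map from the parameters to $(\nu_1,\nu_2,\nu_3)$ is a local diffeomorphism, Shilnikov orbits occur at parameter values arbitrarily close to the singular one. As in [24], the theorem is applied on a centre manifold of sufficiently high smoothness.

**Theorem 2.** *Let $c>0$, let all $\varepsilon_j=\varepsilon>0$, and let $e_2=e_3=0$. Suppose that $\beta^2>3\beta\varepsilon^2+\varepsilon^3$, and put*

$$
\alpha_*=\frac{(\varepsilon^2+\varepsilon+\beta)^3}{\beta^2-3\beta\varepsilon^2-\varepsilon^3}.
$$

*There are offsets $e_1^*,e_4^*$ such that every neighbourhood of $(\alpha_*,e_1^*,e_4^*)$ contains values for which (3) has a Shilnikov orbit on an attracting centre manifold.*

*Proof.* Let $D(p)=p^2+p+\beta$. Any values $x_1=v$ and $x_4=\phi$ belong to an equilibrium for exactly one pair of offsets, namely

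$$
e_4=\varepsilon\phi-v,\qquad e_1=\alpha v\big[F(\phi)+\varepsilon/\alpha-\varepsilon/D(\varepsilon)\big]. \tag{18}
$$

Write $F=F(\phi)$ and $K=2c\phi v$. The eigenvalues at this equilibrium are $p-\varepsilon$, where $p$ is a root of the polynomial

$$
\alpha D(p)E(p),\qquad E(p)=\frac{p^2}{\alpha}+Fp+K-\frac{p^2}{D(p)} .
$$

*The triple zero.* We have

$$
\Big(\frac{p^2}{D}\Big)'=\frac{p^2+2\beta p}{D^2},\qquad \Big(\frac{p^2}{D}\Big)''=\frac{2(\beta^2-3\beta p^2-p^3)}{D^3}.
$$

The conditions $E''(\varepsilon)=E'(\varepsilon)=0$ therefore give $\alpha=\alpha_*$ and

$$
F=\frac{\varepsilon^2(3\beta+\varepsilon+8\beta\varepsilon+3\varepsilon^2)}{D(\varepsilon)^3}>0 .
$$

The condition $E(\varepsilon)=0$ then fixes $K$. Take $\phi=\sqrt{1+F/c}$ and $v=K/(2c\phi)$, and define $e_1^*,e_4^*$ by (18).

Now $\alpha DE=(p-\varepsilon)^3(p+p_0)$ for some $p_0$. Comparing coefficients gives

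$$
p_0=1+\alpha F+3\varepsilon,\qquad \alpha\beta K=-\varepsilon^3p_0,\qquad \alpha\beta F+\alpha K=3\varepsilon^2p_0-\varepsilon^3. \tag{19}
$$

The fourth eigenvalue $-p_0-\varepsilon$ is negative, so the centre manifold is attracting. A null vector of the Jacobian is determined by its $x_4$ component. Hence the triple zero is a single Jordan block.

*The quadratic term.* For fixed parameters, the equilibria correspond to the zeros of

$$
\Psi(\phi)=(\varepsilon\phi-e_4)\big[F(\phi)+\varepsilon/\alpha-\varepsilon/D(\varepsilon)\big]-e_1/\alpha .
$$

The condition $g_{XX}\neq0$ says that the singular equilibrium has multiplicity exactly two, that is, $\Psi''\ne0$. Differentiation gives $\phi\Psi''=4\varepsilon(c+F)+K$. By (19), $K<0$ and $\alpha\beta F>2\varepsilon^2p_0$, so $K>-\varepsilon F/2$. Therefore $\Psi''>0$.

*The unfolding.* Since $\partial\Psi/\partial e_1\ne0$, we have $d\nu_1\ne0$. The pairs consisting of an equilibrium and its parameters form a three-dimensional manifold with coordinates $(\alpha,\phi,v)$.

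Because $F'(\phi)\neq0$, the quantities $(1/\alpha,F,K)$ are also local coordinates. So are $E(\varepsilon),E'(\varepsilon),E''(\varepsilon)$, which are an invertible affine function of them. Near $p=\varepsilon$, $E$ is the monic cubic factor of the three small eigenvalues times a nonvanishing function. Hence the three coefficients of this factor are local coordinates too.

In (17), the tangent space of the same manifold is $\{d\nu_1=0\}$. Up to sign and multiples of $dX$, the differentials of those coefficients are $2\,dX$, $d\nu_2$ and $d\nu_3$. Their independence shows that $d\nu_1,d\nu_2,d\nu_3$ are independent, and the cited theorem applies. ∎

For the values $\beta=100/7$ and $\varepsilon=0.075$ of [4], the formula gives $\alpha_*\approx14.55$.

## 6. Conclusions

The analogue memristor based Chua's circuit has been proved chaotic with its leakage and small offsets included. Theorem 1 holds on the whole region $\beta\ge\beta_0$, $\alpha\ge r\beta$. It admits the memristor, the negative conductance, the leak rates and the ratio $\alpha/\beta$ used in [4]. Its entropy bound is proportional to the tank frequency, and its amplitude bounds supply scale factors for an analogue design. For the cubic Chua's equation it gives a proof by hand on an unbounded parameter region, where the earlier proofs were computer-assisted and local. Theorem 2 gives Shilnikov chaos at the value of $\beta$ used in [4].

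The results have three limits. The threshold $\beta_0$ has not been computed, so neither theorem covers the exact point $(\alpha,\beta)=(9.8,100/7)$. The chaotic sets are not shown to be attractors. Finally, the model neglects the finite bandwidth and saturation of the amplifiers.
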